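# Monotone moldable scheduling without a knapsack solver

Claude

*Autonomous unpublished manuscript*

## Abstract

Grage, Jansen and Ohnesorge gave a $(3/2+\varepsilon)$-approximation for scheduling monotone moldable jobs in time $\tilde O(n/\varepsilon)$, and a fast approximation scheme for instances with many machines. We give a short, self-contained proof of both theorems. One greedy scan replaces the knapsack computation, the profit rounding, the repair of the shelves and the reinsertion of small jobs. The running time also improves: its dependence on $1/\varepsilon$ becomes polylogarithmic.

## 1. Introduction

There are $n$ jobs and $m$ identical machines. Job $j$ runs without interruption on a number $k\in\{1,\dots,m\}$ of machines of our choice, and then takes time $t_j(k)>0$. Jobs are *monotone*: the time $t_j(k)$ is non-increasing in $k$, and the *work* $k\,t_j(k)$ is non-decreasing. Let $\mathrm{OPT}$ be the minimum makespan.

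Arithmetic operations, rounding, and evaluations of $t_j(k)$ take constant time. We write $\log x$ for $\max\{1,\log_2x\}$. Throughout, $0<\varepsilon\le1$ and
$$N=\frac1\varepsilon+\frac{\log(\varepsilon m)}{\varepsilon}.$$

### Previous results

Mounié, Rapine and Trystram [10] obtained ratio $3/2+\varepsilon$ in time $O(nm\log\frac1\varepsilon)$. Jansen and Land [6] made the dependence on $m$ polylogarithmic and gave an approximation scheme for $m\ge 8n/\varepsilon$. The fastest known algorithms are those of Grage, Jansen and Ohnesorge [4, Theorems 2 and 1]:

* **(A)** If $m\le16n$, ratio $3/2+\varepsilon$ is achievable in time $O\big(n\log^2N+\frac n\varepsilon\log\frac1\varepsilon\,\log(\varepsilon m)\big)$.
* **(B)** If $m>8n/\varepsilon$, ratio $1+\varepsilon$ is achievable in time $O(n\log^2N)$.

Better ratios are known at higher cost. Wu, Zhang and Chen [11] obtain $3/2$ in time $O(nm\log(nm))$ for $m>n$, and $O(n^2\log n)$ otherwise. Using a multiple-choice knapsack, Jansen and Ohnesorge [7] obtain about $1.4593+\varepsilon$ in time $O(nm\log\frac1\varepsilon)$. Edler, Jansen and Ohnesorge [3] improve this ratio to about $1.4353+\varepsilon$. There is also a PTAS with a very large running time [6, 8]. None of these results gives the time bound in (A).

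### What is new

**Theorem.** *In time $O(n\log^2N)$ one can compute a schedule of makespan at most*

* *(a) $(3/2+\varepsilon)\,\mathrm{OPT}$, for every $m$;*
* *(b) $(1+\varepsilon)\,\mathrm{OPT}$, if $m\ge3n/\varepsilon$.*

This contains (A) and (B), and removes the second term from the running time in (A). For accuracies above $1$, both statements follow from (a) with $\varepsilon=1/2$.

The main contribution is the simpler proof. The proof of (A) in [4] uses:

* the estimator of Ludwig and Tiwari [9], together with list scheduling;
* a reduction to knapsack, with three different roundings of the profits;
* the convolution-based knapsack algorithm of Axiotis and Tzamos [1];
* the procedure of [10], as accelerated in [6], which repairs an overfull two-shelf schedule and reinserts the small jobs.

We use none of these. The only subroutine we take for granted is radix sort.

The idea is as follows. Scale the target makespan to $4$, and use a lower shelf of height $4$ and an upper shelf of height $2$. Charge $3$ for each machine used in the lower shelf and $1$ for each machine used in the upper shelf. Filling both shelves then costs $4m$, which is all the work available. A job that needs $b$ machines in the upper shelf has work greater than $2(b-1)$, about twice its charge. This surplus pays for the error of the greedy rule.

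**Credit.** The shelves, the stacking of one-machine jobs, the necessary conditions (1) below and the work bound (W2) come from [10]. Testing a guessed makespan is the dual approximation method [5]. The schedule and counting argument for (b) are from [6], and searching only geometrically spaced machine counts is from [4]. Our scan is modelled on the greedy heuristic for minimum knapsack; see [2]. The new point is that such a scan already gives ratio $3/2$, with nothing to repair afterwards (Section 4).

## 2. Elementary tools

Put $\delta=\varepsilon/8$, so that $(1+\delta)^2\le1+\varepsilon/3$. Note that $1/\delta\le8N$ and $\log m\le\log(\varepsilon m)+\log(1/\varepsilon)\le N$.

**Lemma 1 (bisection).** *Let $a>0$ be given. Suppose a deterministic test accepts every $x\ge x^*$, where $a\le x^*\le2ma$. It may behave arbitrarily below $x^*$. With $O(\log N)$ tests and operations one can find $y\in[a,x^*]$ such that $(1+\delta)y$ is accepted.*

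*Proof.* Compute $q_i=(1+\delta)^{2^i}$ by squaring, up to the first index $s$ with $q_s\ge2m$. Then $s=O(\log N)$. Start with $y=a$, so that $yq_s$ is accepted. For $i=s-1,\dots,0$, test $yq_i$, and replace $y$ by $yq_i$ if it is rejected. After step $i$ we have $y\le x^*$, and $yq_i$ is accepted. ∎

**Lemma 2 (machine counts).** *Given a job $j$ and $\tau>0$, one can compute in time $O(\log N)$ a value $k=k_j(\tau)\in\{1,\dots,m,\infty\}$ that is finite if $j$ can run within time $\tau$. If $k$ is finite, then:*

* *(W1) $t_j(k)\le(1+\delta)\tau$;*
* *(W2) $k\,t_j(k)>\tau(k-1)$;*
* *(W3) every run of $j$ lasting at most $\tau$ uses at least $k$ machines, and hence has work at least $k\,t_j(k)$.*

*Proof.* If $t_j(m)>\tau$, return $\infty$. Otherwise let $\gamma$ be the least integer with $t_j(\gamma)\le\tau$. For $x\ge1$, the test $t_j(\min\{m,\lfloor x\rfloor\})\le\tau$ accepts exactly when $x\ge\gamma$. Lemma 1 with $a=1$ gives $y\le\gamma\le(1+\delta)y$. Put $k=\lceil y\rceil\le\gamma$.

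Work monotonicity gives (W3). It also gives $t_j(k)\le\gamma\tau/k\le(1+\delta)\tau$. Finally, (W2) is trivial for $k=1$, and otherwise $k\,t_j(k)\ge(k-1)\,t_j(k-1)>(k-1)\tau$. ∎

**Merging.** Given machines with positive loads, to *merge with capacity $C$* is to combine two machines of total load at most $C$ into one, for as long as this is possible. Afterwards any two loads sum to more than $C$. Hence:

> **(M)** At most one machine has load at most $C/2$, and any $k\ge2$ machines have total load greater than $kC/2$.

The second claim follows by averaging over pairs. Merging takes linear time. First combine machines of load at most $C/2$ until at most one such machine remains. Then try to combine that machine with each of the others, stopping at the first success.

## 3. The greedy test

**Proposition.** *Given $d>0$, one can in time $O(n\log N+m)$ either return a schedule of makespan at most $\frac32(1+\delta)d$, or reject. No $d\ge\mathrm{OPT}$ is rejected.*

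Scale time so that $d=4$. The *lower shelf* is the time interval $[0,4]$, and the *upper shelf* is $[4,6(1+\delta)]$.

**Step 1: form items.** Give each job $j$ its own $k_j(6)$ machines, and reject if one of these numbers is infinite. A job with at least two machines is a *wide item*. Merge the machines of all other jobs with capacity $6$. The jobs on each resulting machine form an item called a *bundle*.

Item $i$ now occupies $g_i$ machines for a time $h_i\le6(1+\delta)$, its *height*. Wide items have $h_i>6(g_i-1)/g_i\ge3$ by (W2). So by (M), at most one item has height at most $3$, and it is a bundle.

Each item has a *home position*, in which it uses $\ell_i$ machines of the lower shelf and $u_i$ machines of the upper shelf:
$$(\ell_i,u_i)=\begin{cases}(g_i,g_i)&\text{if }h_i>4,\\ (g_i,0)&\text{if }2<h_i\le4,\\ (0,1)&\text{if }h_i\le2.\end{cases}$$

**Step 2: compute a flat layout of each item.** For each item $i$ separately, give each of its jobs $j$ its own $k_j(2)$ machines, and merge these with capacity $2$. Let $b_i$ be the number of machines that remain. Put $b_i=\infty$ if one of the numbers $k_j(2)$ is infinite.

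By (W2), a job on two or more machines puts load greater than $1$ on each of them. Two such machines are never combined, so these jobs can all run first on their machines. The flat layout is therefore a valid schedule of length at most $2(1+\delta)$, which fits in the upper shelf. If $i$ is a wide item consisting of job $j$, then $b_i=k_j(2)$.

**Step 3: scan.** Start with every item at home, and let $L=\sum_i\ell_i$ and $U=\sum_iu_i$. To *raise* item $i$ is to move it to the upper shelf in its flat layout. This replaces $(L,U)$ by $(L-\ell_i,\;U-u_i+b_i)$.

> Scan the items with $\ell_i>0$ and $b_i<\infty$ in non-decreasing order of $r_i=(b_i-u_i)/\ell_i$. Raise an item if the new value of $U$ would be at most $m$. Otherwise skip it.

Accept if $L\le m$ and $U\le m$ at the end, and reject otherwise.

**The schedule.** If the test accepts, start the unraised items of height greater than $4$ side by side at time $0$. Say they use $p$ machines. The other items need $L-p$ machines in the lower shelf and $U-p$ in the upper shelf, so they fit on the remaining $m-p$ machines. The makespan is at most $6(1+\delta)$.

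**Running time.** The machine counts take time $O(n\log N)$. All merging takes time $O(n)$: the machines of a job that uses several are involved only in the second stage of merging, where it suffices to try one of them.

Distinct ratios $r_i$ differ by at least $1/m^2$, so it suffices to sort the integers $\lfloor m^2r_i\rfloor$. Their absolute values are at most $nm^3$, so radix sort takes time $O(n+m)$.

## 4. The test accepts when $\mathrm{OPT}\le 4$

Fix a schedule $\sigma$ of makespan at most $4$. Step 1 does not reject. Let $W_i$ be the total work in $\sigma$ of the jobs of item $i$. Call $i$ *quick* if $\ell_i>0$ and each of its jobs lasts at most $2$ in $\sigma$.

### Four facts

All jobs lasting more than $2$ in $\sigma$ are running at time $2$. An item that is not quick either has $\ell_i=0$ or contains such a job, which uses at least $g_i=\ell_i$ machines by (W3). Together with the bound on total work, this gives
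$$\sum_iW_i\le4m,\qquad\sum_{i\text{ not quick}}\ell_i\le m.\tag{1}$$

By (W3), $W_i\ge g_ih_i$. Comparing this with the three home positions shows that
$$3\ell_i+u_i<W_i\ \text{ if }h_i>3,\qquad3\ell_i+u_i<W_i+1\ \text{ if }h_i\le3.\tag{2}$$
Recall that the second case applies to at most one item.

By (W2) and (W3),
$$W_i>6(g_i-1)\ \text{ if $i$ is wide},\qquad W_i>2(b_i-1)\ \text{ if $i$ is wide and quick}.\tag{3}$$

Finally,
$$W_i>b_i\quad\text{if $i$ is quick}.\tag{4}$$
Indeed, the flat layout of a quick item exists and has total load at most $W_i$, by Lemma 2. If $b_i\ge2$, this load exceeds $b_i$ by (M). If $b_i=1$, use $W_i\ge h_i>2$.

### The first skipped quick item

The items of height greater than $4$ use at most $m-1$ machines, since each has $W_i>4g_i$. At most one item has height at most $2$. Thus $U\le m$ initially, and the scan preserves this.

Suppose the test rejects. Then $L\ge m+1$ at the end, and hence throughout, because $L$ never increases. If all quick items had been raised, (1) would give $L\le m$. So some quick item is skipped. Let $f$ be the first one, and put $\rho=r_f$.

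At the moment $f$ is skipped, let $R$ be the set of raised items, and let $H$ be the set of items at home other than $f$. Items of $R$ precede $f$ in the scan, and quick items of $H$ follow it. Therefore
$$b_i\le\rho\ell_i+u_i\ \text{ for }i\in R,\qquad b_i\ge\rho\ell_i+u_i\ \text{ for quick }i\in H.\tag{5}$$

The lower shelf is overfull, and raising $f$ would overfill the upper shelf. By integrality,
$$\sum_{i\in H}\ell_i+(\ell_f-1)\ge m,\qquad\sum_{i\in H}u_i+\sum_{i\in R}b_i+(b_f-1)\ge m.$$
Put $\lambda=\max\{\rho,3\}$. Adding $\lambda$ times the first inequality to the second gives
$$\sum_{i\in H}(\lambda\ell_i+u_i)+\sum_{i\in R}b_i+\big[\lambda(\ell_f-1)+b_f-1\big]\ \ge\ (\lambda+1)m.\tag{6}$$
The left side has one term for each item. We show that (6) contradicts (1).

### Case 1: $\rho>3$

Here $\lambda=\rho$. We bound the terms of (6) one at a time.

* If $i$ is not quick, its term is at most $\rho\ell_i+u_i$ by (5). By (2), this is less than $W_i+(\rho-3)\ell_i$, plus $1$ for at most one item.
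* If $i\ne f$ is quick, its term is at most $b_i<W_i$, by (5) and (4).
* The term of $f$ is less than $W_f-1$. For a bundle, $\ell_f=1$ and this is (4). For a wide item, $\rho\ell_f\le b_f$, so by (3) the term is at most $2b_f-\rho-1<2(b_f-1)-1<W_f-1$.

By (1), the left side of (6) is less than $4m+(\rho-3)m=(\rho+1)m$. This is a contradiction.

### Case 2: $\rho\le3$

Here $\lambda=3$. Put $x_i=3\ell_i+u_i$ for $i\ne f$, and $x_f=3(\ell_f-1)+b_f-1$. By (5) and (6),
$$\sum_ix_i\ge4m.$$

Let $Q$ be the set of bundles other than $f$ of height at most $4$. Each $i\in Q$ has $x_i\in\{1,3\}$. For each $i\notin Q$ there is an **even** integer $e_i$ with $x_i\le e_i<W_i$:

| Item | $x_i$ | $e_i$ | Why $e_i<W_i$ |
|---|---|---|---|
| $i\ne f$, $h_i>4$ | $4g_i$ | $4g_i$ | $W_i\ge g_ih_i$ |
| $i\ne f$ wide, $h_i\le4$ | $3g_i$ | $6(g_i-1)$ | (3) |
| $f$ wide | $3(g_f-1)+(b_f-1)$ | $\max\{6(g_f-1),\,2(b_f-1)\}$ | (3) |
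| $f$ a bundle | $b_f-1$ | whichever of $b_f-1$, $b_f$ is even | (4) |

If $|Q|\ge2$, then (M) gives $\sum_{i\in Q}W_i>3|Q|\ge\sum_{i\in Q}x_i$. Hence $\sum_iW_i>4m$.

If $|Q|\le1$, put $e_i=x_i-1$ for the member of $Q$, if there is one. This number is also even, and it is less than $W_i$ by (2). Now $\sum_ie_i$ is even and at least $4m-1$, so it is at least $4m$. Again $\sum_iW_i>4m$.

Both possibilities contradict (1). This proves the Proposition. ∎

## 5. Proof of the Theorem

Let $a=\frac1m\sum_jt_j(1)$. Work monotonicity gives $a\le\mathrm{OPT}$, and running all jobs on one machine gives $\mathrm{OPT}\le ma$.

**Part (b).** Test a value $d$ by computing all $k_j(d)$, in time $O(n\log N)$. Accept if $\sum_jk_j(d)\le m$. Starting all jobs at time $0$ then gives makespan at most $(1+\delta)d$.

Let $x^*=\mathrm{OPT}/(1-\varepsilon/3)$, which lies in $[a,2ma]$. For $d\ge x^*$, (W2), (W3) and $n\le\varepsilon m/3$ give
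$$d\sum_j\big(k_j(d)-1\big)<m\cdot\mathrm{OPT}\le(1-\varepsilon/3)\,md\le(m-n)\,d,$$
so $d$ is accepted. By Lemma 1, $O(\log N)$ tests yield a schedule of makespan at most
$$(1+\delta)^2x^*\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

**Part (a).** If $m\ge6n$, apply (b) with accuracy $1/2$. This gives ratio $3/2$ in time $O(n\log^2(\log m))$, which is $O(n\log^2N)$.

If $m<6n$, the test in the Proposition takes time $O(n\log N)$. Apply Lemma 1 to it with $x^*=\mathrm{OPT}$. After $O(\log N)$ tests we have a schedule of makespan at most
$$\tfrac32(1+\delta)^2\,\mathrm{OPT}\le\big(\tfrac32+\varepsilon\big)\,\mathrm{OPT}.\qquad∎$$

## 6. Remarks

**Contiguity.** In each schedule above, the machines of every job can be taken to be consecutive. The Theorem therefore also holds for contiguous scheduling, even when measured against the non-contiguous optimum.

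**An exact dual test.** Ordinary binary search gives Lemma 2 with $\delta=0$. With comparison sorting, Sections 3 and 4 then give an $O(n\log(nm))$-time algorithm that either finds a schedule of makespan at most $\frac32d$ or correctly reports that $\mathrm{OPT}>d$.

**Monotonicity of the times.** The assumption that $t_j$ is non-increasing is standard, and the binary searches in [4] also rely on it. We use it only in Lemma 2, and (A) holds without it.

To see this, take the grid of integers up to $m$ generated from $1$ by $k\mapsto\lfloor(1+\delta)k\rfloor+1$. It has $O(N)$ points. Let $k_j(\tau)$ be the first grid point with time at most $(1+\delta)\tau$, or $\infty$ if there is none. If $t_j(\gamma)\le\tau$, the last grid point $k\le\gamma$ satisfies $\gamma\le(1+\delta)k$, so it qualifies by work monotonicity. Thus $k_j(\tau)\le\gamma$, and (W1)–(W3) follow as before. Once the prefix minima of each $t_j$ on the grid are tabulated, $k_j(\tau)$ can be found in time $O(\log N)$. The tables cost $O(nN)$ in total, which is within the bound in (A).
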